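\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\udl}[1]{\underline{\smash{#1}}}
\let\div\relax
\DeclareMathOperator{\div}{div}
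\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}

\title{Steady water waves on a Beltrami flow:\\
a short proof of the variational formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groves and Horn reduced the problem of steady surface waves on a Beltrami flow to two scalar equations
on the free surface. They showed that these equations come from a variational principle and that the
nonlocal operator $H(\eta)$ in them depends analytically on the surface elevation $\eta$. This paper gives
a short proof of these results, based on the volume flux of the velocity field. Written in terms of the flux,
the helicity is a symmetric form which is unchanged when the fluid domain is flattened and is bounded by
a one-dimensional Poincar\'e inequality. The operator $H(\eta)$ is then obtained from the Riesz representation
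theorem, its variation from the conservation of vertical momentum, and its analyticity from a Neumann
series. No Green's matrix is needed.
\end{abstract}

\section{Introduction}

\subsection{The main results}

A perfect fluid of unit density fills the layer $D_\eta=\{(x,y,z):-h<y<\eta(x,z)\}$ between a rigid bed and a
free surface. Its motion is steady in a frame moving with horizontal velocity $\cc=(c_1,c_3)$, and it is a
\emph{Beltrami flow} if the velocity field satisfies $\curl\uu=\alpha\uu$ for a constant $\alpha$. The basic
example has a flat surface and the horizontal velocity field
\[
\uu^\star=\cc\cos\alpha y+\cc^\perp\sin\alpha y,\qquad \cc^\perp=(-c_3,c_1).
\]
A localised wave on this flow is described by $\eta$ and $\vv=\uu-\uu^\star$, which decay at infinity and solve
\begin{align}
&\div\vv=0,\quad \curl\vv=\alpha\vv\quad\text{in }D_\eta, & &\vv\cdot\jj=0\quad\text{at }y=-h,\label{interior}\\
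&(\vv+\uu^\star)\cdot\bN=0 & &\text{at }y=\eta,\label{kinematic}\\
&\tfrac12|\vv|^2+\vv\cdot\uu^\star+g\eta-\sigma\kappa(\eta)=0 & &\text{at }y=\eta.\label{dynamic}
\end{align}
Here $\jj=(0,1,0)$, $\bN=(-\eta_x,1,-\eta_z)$, $\nabla=(\partial_x,\partial_z)$ and
$\kappa(\eta)=\nabla\cdot\big((1+|\nabla\eta|^2)^{-1/2}\nabla\eta\big)$, while $g$ and $\sigma$ are the
coefficients of gravity and surface tension.

For $\alpha=0$ the problem can be posed on the surface by means of the Dirichlet--Neumann operator
(Zakharov \cite{Z}, Craig \& Sulem \cite{CS}). Groves \& Horn \cite{GH} found the counterpart for
$\alpha\neq0$. Write $\bF_\hor=(F_1,F_3)$ and $\bF_\parallel=(\bF_\hor+F_2\nabla\eta)|_{y=\eta}$. Their
unknowns are $\eta$ and the potential $\Phi$ of the gradient part of $\vv_\parallel$. The velocity is recovered
as $\vv=\curl\bA$, where
\begin{align}
&\curl\curl\bA=\alpha\curl\bA & &\text{in }D_\eta,\label{A1}\\
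&\div\bA=0 & &\text{in }D_\eta,\label{A2}\\
&\bA\wedge\jj=\mathbf0 & &\text{at }y=-h,\label{A3}\\
&\bA\cdot\bN=0 & &\text{at }y=\eta,\label{A4}\\
&(\curl\bA)_\parallel=\nabla\Phi-\alpha\nabla^\perp\Delta^{-1}(\nabla\cdot\bA_\parallel^\perp) & &\text{at }y=\eta.\label{A5}
\end{align}
They introduce the operators
\[
H(\eta)\Phi=\nabla\cdot\bA_\parallel^\perp,\qquad
K(\eta)\Phi=\nabla\Phi-\alpha\nabla^\perp\Delta^{-1}(H(\eta)\Phi)
\]
and the functional
\begin{equation}\label{L}
\mathcal L(\eta,\Phi)=\int_{D_\eta}\big(\tfrac12|\curl\bA|^2-\tfrac12\alpha\bA\cdot\curl\bA\big)
-\tfrac12\alpha\int_{\R^2}\nabla\Delta^{-1}(\nabla\cdot\bA_\parallel^\perp)\cdot\bA_\parallel
+\mathcal L^\star(\eta,\Phi),
\end{equation}
in which
\begin{align*}
\mathcal L^\star(\eta,\Phi)&=\int_{\R^2}\Big(-\nabla\Phi\cdot\bA_\parallel^{\star\perp}+\Gamma(\eta)
+\tfrac12g\eta^2+\sigma\big((1+|\nabla\eta|^2)^{1/2}-1\big)\Big),\\
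\Gamma(\eta)&=-\tfrac12\alpha\nabla\Delta^{-1}(\nabla\cdot\bA_\parallel^{\star\perp})\cdot\bA^\star_\parallel
+\frac{|\cc|^2}{2\alpha}(\sin\alpha\eta-\alpha\eta)
\end{align*}
and $\bA^\star=\alpha^{-1}(\uu^\star-\cc)$. (Limits are taken when $\alpha=0$.)

This paper proves the following two theorems. Function spaces and weak solutions are defined in
Section \ref{notation}, and
\[
\mathcal O=\{\eta\in W^{1,\infty}(\R^2):\ \inf\eta>-h,\ |\alpha|(h+\sup\eta)<\tfrac\pi2\},
\]
which is an open subset of $W^{1,\infty}(\R^2)$.

\begin{theorem}\label{main1}
Suppose that $\eta\in\mathcal O\cap W^{2,\infty}(\R^2)$.
\begin{itemize}
\item[(i)] Problem \eqref{A1}--\eqref{A5} has a unique weak solution $\bA\in H^1(D_\eta)^3$ for each
$\Phi\in\dot H^{1/2}(\R^2)$. If $\Phi\in\dot H^{3/2}(\R^2)$, then $\vv=\curl\bA$ lies in $H^1(D_\eta)^3$ and the
equations hold almost everywhere. Every solution $\vv\in H^1(D_\eta)^3$ of \eqref{interior} arises in this way.
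\item[(ii)] The operator $H(\eta)$ is symmetric.
\item[(iii)] Suppose also that $\eta\in H^1(\R^2)$ and $\Phi\in\dot H^{3/2}(\R^2)$. Then
\begin{equation}\label{Lsurface}
\mathcal L(\eta,\Phi)=\tfrac12\int_{\R^2}\Phi H(\eta)\Phi+\mathcal L^\star(\eta,\Phi).
\end{equation}
The variational principle $\delta\mathcal L(\eta,\Phi)=0$ holds if and only if
\begin{align}
&H(\eta)\Phi+\uu^\star\cdot\bN|_{y=\eta}=0,\label{EL1}\\
&\tfrac12|K(\eta)\Phi|^2-\frac{(H(\eta)\Phi+K(\eta)\Phi\cdot\nabla\eta)^2}{2(1+|\nabla\eta|^2)}
+K(\eta)\Phi\cdot\uu^\star_\hor|_{y=\eta}+g\eta-\sigma\kappa(\eta)=0,\label{EL2}
\end{align}
and these equations hold if and only if $(\eta,\vv)$ solves \eqref{interior}--\eqref{dynamic}.
\end{itemize}
\end{theorem}

The second theorem uses the flattening map $\Sigma:D_0\to D_\eta$ given by
\[
\Sigma(x,y,z)=(x,\rho,z),\qquad \rho=y+(1+y/h)\eta(x,z),
\]
and the notation $\tilde\bF=\bF\circ\Sigma$.

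\begin{theorem}\label{main2}
Suppose that $s\ge2$ and $0\le\alpha^\star<\frac{\pi}{2h}$. There is an open neighbourhood $U$ of the origin in
$H^{s+1/2}(\R^2)$ such that the following holds for all $|\alpha|\le\alpha^\star$. For each $\eta\in U$ and
$\Phi\in\dot H^{s-1/2}(\R^2)$, problem \eqref{A1}--\eqref{A5} has exactly one solution with
$\tilde\bA\in H^s(D_0)^3$. The linear operators
\[
\Phi\mapsto\tilde\bA:\ \dot H^{s-1/2}(\R^2)\to H^s(D_0)^3,\qquad
H(\eta):\ \dot H^{s-1/2}(\R^2)\to H^{s-3/2}(\R^2)
\]
are bounded, uniformly in $\alpha$, and depend analytically upon $\eta\in U$ in the operator norm.
Parts (ii) and (iii) of Theorem \ref{main1} also hold for these $\eta$ and $\Phi$.
\end{theorem}

Theorem \ref{main1} contains the variational principle and Theorem 3.1 of \cite{GH}, and Theorem \ref{main2}
contains Theorem 4.1 and Corollary 4.2 there (the numbering is that of the arXiv version). In \cite{GH} the
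variation is computed formally, and for general $\eta$ the boundary-value problem is solved for sufficiently small
$|\alpha|$; here the computation is rigorous and the bound on $\alpha$ is explicit. Equation \eqref{EL2} omits a
spurious term printed in the arXiv version (see Remark \ref{spurious}).

The proof in \cite{GH} works with the second-order system for $\bA$ throughout. The first variation is found
by differentiating this system and cancelling boundary terms, symmetry and well-posedness have separate proofs, and
analyticity rests on an explicit $3\times3$ Green's matrix with estimates of its entries. Later studies of $H(\eta)$,
by Groves \emph{et al.}\ \cite{GNPW} for doubly periodic waves and Groves \& Wahl\'en \cite{GW} for solitary waves,
also take $\bA$ as the unknown.

Here the unknown is $\vv$, and its vector potential is obtained by a vertical integration. The problem becomes
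a single symmetric, coercive equation in a fixed Hilbert space, in which $\eta$ appears only through one
coefficient matrix (equation \eqref{flat}). Existence, symmetry, the first variation and analyticity are all read
off from this equation. The gauge conditions \eqref{A2}, \eqref{A4} are imposed at the end, by an argument which
does not involve $\alpha$.

Several ingredients are known in other settings. The characterisation of Beltrami fields by energy and helicity
is due to Woltjer \cite{W}, and Lokharu \& Wahl\'en \cite{LW} extended it to flows with a free surface. For $\alpha=0$
our use of solenoidal test fields amounts to Kelvin's minimum-energy principle. The vertically integrated potential
is called the DeVore gauge in solar physics \cite{D}, and formula \eqref{symmetric} below is a version of the
poloidal--toroidal, or winding, expression for the helicity of a field in a slab (Prior \& Yeates \cite{PY},
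Berger \& Hornig \cite{BH}). The Piola transform was applied to Beltrami water waves by Lokharu, Seth \&
Wahl\'en \cite{LSW}, and it is a standard tool for shape derivatives of helicity (see for example Robin \& Roussel
\cite{RR}). The contribution of this paper is to identify the nonlocal terms in \eqref{A5} and \eqref{L} with this form
of the helicity and to derive the theory from it.

\subsection{Notation and vector identities}\label{notation}

A planar vector $\ff=(f_1,f_3)$ is identified with $(f_1,0,f_3)$, and $\ff^\perp=(-f_3,f_1)$,
$\nabla^\perp=(-\partial_z,\partial_x)$. An underscore denotes evaluation at the upper boundary. The operator
$P=\nabla\Delta^{-1}\nabla\cdot$ is the orthogonal projection of $L^2(\R^2)^2$ onto gradients, with symbol
$\kk\kk^{\mathrm T}/|\kk|^2$; in a slab it acts in each horizontal plane. A field $\bB\in H^1(D_\eta)^3$ is called
\emph{admissible} if $\bB_\hor=\mathbf0$ at $y=-h$. The following identities come from direct calculation and the
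divergence theorem.

\begin{proposition}\label{identities}\
\begin{itemize}
\item[(i)] $\ff^{\perp\perp}=-\ff$, \ $\ff\cdot\mathbf g^\perp=-\ff^\perp\cdot\mathbf g$, \
$\nabla^\perp\Delta^{-1}(\nabla\cdot\ff)=(P\ff)^\perp=\ff^\perp-P(\ff^\perp)$.
\item[(ii)] $(\curl\bF)_\hor=\nabla^\perp F_2-\partial_y\bF_\hor^\perp$, \ $(\curl\bF)_2=\nabla\cdot\bF_\hor^\perp$.
\item[(iii)] If $\bF\in H^1(D_\eta)^3$ and $\bB$ is admissible, then
\[
\int_{D_\eta}(\bF\cdot\curl\bB-\curl\bF\cdot\bB)=\int_{\R^2}\bF_\parallel^\perp\cdot\bB_\parallel.
\]
\end{itemize}
\end{proposition}

The norm of $H^r(\R^2)$ or $H^r(D_0)$ is written $\|\cdot\|_r$. As in \cite{GH}, $\dot H^r(\R^2)$ consists of the
functions $\Phi\in L^2_{\mathrm{loc}}(\R^2)$, taken modulo constants, with $\|\nabla\Phi\|_{r-1}<\infty$. The integral
$\int\Phi\,\nabla\cdot\ff$ means $-\int\nabla\Phi\cdot\ff$, and integrals involving $\Phi\in\dot H^{1/2}(\R^2)$ are
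defined by continuous extension from the dense subspace $H^1(\R^2)$. With $|D|=(-\partial_x^2-\partial_z^2)^{1/2}$ and
$E\Phi=\grad(\e^{y|D|}\Phi)$, the bound $\int_{-h}^0\e^{2y|\kk|}\,\mathrm dy\lesssim(1+|\kk|)^{-1}$ gives
\begin{equation}\label{extension}
\|\e^{y|D|}f\|_r\lesssim\|f\|_{r-1/2},\qquad \|E\Phi\|_r\lesssim\|\nabla\Phi\|_{r-1/2},\qquad r\ge0 .
\end{equation}

In view of Proposition \ref{identities}, a \emph{weak solution} of \eqref{A1}--\eqref{A5} is defined as an admissible
field $\bA$ which satisfies \eqref{A2}, \eqref{A4} and
\begin{equation}\label{weakA}
\int_{D_\eta}\curl\bA\cdot(\curl\bB-\alpha\bB)
=\int_{\R^2}\big(\nabla^\perp\Phi+\alpha P(\bA_\parallel^\perp)\big)\cdot\bB_\parallel
\quad\text{for all admissible }\bB.
\end{equation}

\section{A nonlocal operator}\label{operator}

Throughout this section $\eta\in\mathcal O$. The solenoidal fields with no flow through the bed form the Hilbert space
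\[
V_\eta=\Big\{\vv\in L^2(D_\eta)^3:\int_{D_\eta}\vv\cdot\grad\theta=0\text{ for all }\theta\in H^1(D_\eta)
\text{ with }\udl\theta=0\Big\}.
\]
The \emph{fluxes} of $\vv,\ww\in V_\eta$ are always denoted by
\[
\qq=\int_{-h}^y\vv_\hor\,\mathrm dy',\qquad \pp=\int_{-h}^y\ww_\hor\,\mathrm dy'.
\]

\begin{proposition}\label{flux}
Suppose that $\vv\in V_\eta$.
\begin{itemize}
\item[(i)] $\vv=\curl\qq^\perp$.
\item[(ii)] $\int_{D_\eta}\vv\cdot\grad\theta=\int_{\R^2}\udl\qq\cdot\nabla\udl\theta$ whenever $\theta\in H^1(D_\eta)$
and $\udl\theta\in H^1(\R^2)$.
\item[(iii)] If $\bB$ is admissible, then $\ww=\curl\bB$ lies in $V_\eta$, the function
$\theta=\int_{-h}^yB_2\,\mathrm dy'$ is as in (ii), and
\[
\bB=\pp^\perp+\grad\theta,\qquad \bB_\parallel=\udl\pp^\perp+\nabla\udl\theta,\qquad
P(\bB_\parallel^\perp)=-P\udl\pp.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) One has to show that $v_2=-\nabla\cdot\qq$. Given $\varphi\in C_{\mathrm c}^\infty(D_\eta)$, take
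$\theta=\int_y^\infty\varphi\,\mathrm dy'$ in the definition of $V_\eta$. Fubini's theorem yields
$\int\qq\cdot\nabla\varphi=\int v_2\varphi$.

(ii) Regard $\udl\theta$ as a function on $D_\eta$ which is independent of $y$. Since $\theta-\udl\theta$ vanishes at the
surface, $\theta$ may be replaced by $\udl\theta$ on the left-hand side.

(iii) Proposition \ref{identities}(iii), with $\bF$ the gradient of a smooth function vanishing near the surface, shows
that $\ww\in V_\eta$. Integrating the first formula in Proposition \ref{identities}(ii) upwards from the bed gives
$\pp=\nabla^\perp\theta-\bB_\hor^\perp$, that is $\bB=\pp^\perp+\grad\theta$. The rest follows from
$\nabla\udl\theta=\int_{-h}^\eta\nabla B_2\,\mathrm dy+\udl B_2\nabla\eta$.
\end{proof}

Define the bounded bilinear forms
\[
b_\eta(\vv,\ww)=\int_{D_\eta}\vv_\hor\cdot\pp^\perp-\int_{\R^2}P\udl\qq\cdot\udl\pp^\perp,\qquad
a_\eta(\vv,\ww)=\int_{D_\eta}\vv\cdot\ww-\alpha\,b_\eta(\vv,\ww)
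\]
on $V_\eta$. We call $b_\eta$ the \emph{helicity form}. By Proposition \ref{flux}(ii),(iii), the contributions of
$\theta$ to the next two integrals cancel, so that
\begin{equation}\label{gauge}
b_\eta(\vv,\curl\bB)=\int_{D_\eta}\vv\cdot\bB-\int_{\R^2}P\udl\qq\cdot\bB_\parallel
\quad\text{for all admissible }\bB.
\end{equation}

\begin{lemma}\label{helicity}
The form $b_\eta$ is symmetric and satisfies
\[
|b_\eta(\vv,\vv)|\le\frac{2d}{\pi}\int_{D_\eta}|\vv_\hor|^2,\qquad d=h+\sup\eta.
\]
In particular $a_\eta$ is a scalar product on $V_\eta$ equivalent to that of $L^2(D_\eta)^3$.
\end{lemma}

\begin{proof}
Extend $\vv_\hor$ and $\ww_\hor$ by zero to the slab $S=\{-h<y<\sup\eta\}$. The fluxes vanish at the bottom of $S$ and
equal $\udl\qq$, $\udl\pp$ at its top. Hence
\[
\int_{\R^2}P\udl\qq\cdot\udl\pp^\perp=\int_S\partial_y(P\qq\cdot\pp^\perp)
=\int_S\big(\vv_\hor\cdot P(\pp^\perp)-\ww_\hor\cdot(P\qq)^\perp\big),
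\]
and Proposition \ref{identities}(i) gives the symmetric expression
\begin{equation}\label{symmetric}
b_\eta(\vv,\ww)=\int_S\big(\vv_\hor\cdot(P\pp)^\perp+\ww_\hor\cdot(P\qq)^\perp\big).
\end{equation}
The field $(P\qq)^\perp$ lies in the range of $I-P$, and $\partial_yP\qq=P\vv_\hor$. The inequality
$\|f\|_{L^2(0,d)}\le\frac{2d}\pi\|f'\|_{L^2(0,d)}$, valid when $f(0)=0$, therefore shows that, with norms in $L^2(S)$,
\[
|b_\eta(\vv,\vv)|\le2\|(I-P)\vv_\hor\|\,\|P\qq\|
\le\frac{4d}\pi\|(I-P)\vv_\hor\|\,\|P\vv_\hor\|\le\frac{2d}\pi\|\vv_\hor\|^2.\qedhere
\]
\end{proof}

Velocity fields are flattened by the Piola transform $\hat\vv=J_\eta\tilde\vv$, where
\begin{equation}\label{piola}
\hat\vv_\hor=\rho_y\tilde\vv_\hor,\qquad \hat v_2=\tilde v_2-\nabla\rho\cdot\tilde\vv_\hor .
\end{equation}
Changing variables, one finds that $\int_{D_\eta}\vv\cdot\grad\theta=\int_{D_0}\hat\vv\cdot\grad\tilde\theta$, so that
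$\vv\mapsto\hat\vv$ is an isomorphism $V_\eta\to V_0$. The same change of variables shows that the flux of $\hat\vv$
is $\tilde\qq$ and that
\begin{equation}\label{invariance}
b_\eta(\vv,\ww)=b_0(\hat\vv,\hat\ww),\qquad
\int_{D_\eta}\vv\cdot\ww=\int_{D_0}M_\eta\hat\vv\cdot\hat\ww,\qquad
M_\eta=\rho_yJ_\eta^{-\mathrm T}J_\eta^{-1}.
\end{equation}
The entries of $M_\eta$ are polynomials in $y$, $\eta$, $\nabla\eta$ and $(h+\eta)^{-1}$, and $M_0=I$.

\begin{lemma}\label{velocity}
For each $\Phi\in\dot H^{1/2}(\R^2)$ there is a unique field $\vv=\vv(\eta,\Phi)\in V_\eta$ such that
\begin{equation}\label{riesz}
a_\eta(\vv,\ww)=\int_{\R^2}\nabla\Phi\cdot\udl\pp\quad\text{for all }\ww\in V_\eta.
\end{equation}
The map $(\eta,\Phi)\mapsto\hat\vv$ is analytic $\mathcal O\times\dot H^{1/2}(\R^2)\to V_0$. For $\vv\in V_\eta$,
equation \eqref{riesz} is equivalent to
\begin{equation}\label{weakv}
\int_{D_\eta}\vv\cdot(\curl\bB-\alpha\bB)=\int_{\R^2}\big(\nabla^\perp\Phi-\alpha P\udl\qq\big)\cdot\bB_\parallel
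\quad\text{for all admissible }\bB.
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{flux}(ii), applied in $D_0$ with $\theta=\e^{y|D|}\Phi$, gives
$\int_{\R^2}\nabla\Phi\cdot\udl\pp=\int_{D_0}E\Phi\cdot\hat\ww$ for $\Phi\in H^1(\R^2)$. By \eqref{extension} this
expression extends to a bounded form on $\dot H^{1/2}(\R^2)\times V_\eta$. Existence and uniqueness thus follow from
Lemma \ref{helicity} and the Riesz representation theorem. By \eqref{invariance}, equation \eqref{riesz} reads
\begin{equation}\label{flat}
\int_{D_0}M_\eta\hat\vv\cdot\hat\ww-\alpha\,b_0(\hat\vv,\hat\ww)=\int_{D_0}E\Phi\cdot\hat\ww
\quad\text{for all }\hat\ww\in V_0.
\end{equation}
The map $\eta\mapsto M_\eta$ is analytic $\mathcal O\to L^\infty(D_0)^{3\times3}$, so the left-hand side defines an
analytic family of isomorphisms of $V_0$. Its inverse is also analytic.

If $\ww=\curl\bB$ with $\bB$ admissible, then $\int\nabla^\perp\Phi\cdot\bB_\parallel=\int\nabla\Phi\cdot\udl\pp$ by
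Proposition \ref{flux}(iii). Together with \eqref{gauge}, this shows that \eqref{weakv} is \eqref{riesz} restricted to such
$\ww$. These fields are dense in $V_\eta$. Indeed, mollifying an element of $V_0$ in $(x,z)$ yields approximations in $V_0$
whose fluxes lie in $H^1(D_0)^2$. The corresponding elements of $V_\eta$ have fluxes in $H^1(D_\eta)^2$, and
Proposition \ref{flux}(i) applies.
\end{proof}

Comparing \eqref{weakA} with \eqref{weakv} and using Proposition \ref{flux}(iii), one concludes that
\emph{the weak solutions of \eqref{A1}--\eqref{A5} are precisely the admissible fields with}
\begin{equation}\label{divcurl}
\curl\bA=\vv(\eta,\Phi),\qquad\div\bA=0,\qquad\udl\bA\cdot\bN=0,
\end{equation}
and that for such fields
\begin{equation}\label{HK}
H(\eta)\Phi=-\nabla\cdot\udl\qq,\qquad K(\eta)\Phi=\nabla\Phi+\alpha(P\udl\qq)^\perp.
\end{equation}
These formulae do not involve $\bA$, and we use them to define $H(\eta)$ and $K(\eta)$ for all $\eta\in\mathcal O$.
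Equation \eqref{riesz} states that
\begin{equation}\label{Hform}
\int_{\R^2}\Phi_1H(\eta)\Phi_2=a_\eta\big(\vv(\eta,\Phi_1),\vv(\eta,\Phi_2)\big),
\end{equation}
so $H(\eta)$ is symmetric. This proves Theorem \ref{main1}(ii).

\begin{lemma}\label{traces}
Suppose that $\vv\in H^1(D_\eta)^3$.
\begin{itemize}
\item[(i)] If $\vv=\vv(\eta,\Phi)$, then $\vv$ solves \eqref{interior}, $\udl\vv\cdot\bN=H(\eta)\Phi$ and
$\vv_\parallel=K(\eta)\Phi$.
\item[(ii)] If $\vv$ solves \eqref{interior}, then $\vv=\vv(\eta,\Phi)$ with $\nabla\Phi=P\vv_\parallel$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\vv\in V_\eta$ and $\curl\vv=\alpha\vv$; in case (i) the latter follows from \eqref{weakv} with
$\bB\in C^\infty_{\mathrm c}(D_\eta)^3$. Proposition \ref{flux}(ii) gives $\udl\vv\cdot\bN=-\nabla\cdot\udl\qq$, and
Proposition \ref{identities}(iii) gives
\begin{equation}\label{green}
\int_{D_\eta}\vv\cdot(\curl\bB-\alpha\bB)=\int_{\R^2}\vv_\parallel^\perp\cdot\bB_\parallel .
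\end{equation}
Hence \eqref{weakv} holds if and only if $\vv_\parallel^\perp=\nabla^\perp\Phi-\alpha P\udl\qq$, which proves (i).
For (ii), take $\bB=\grad\theta$ in \eqref{green}, with $\theta\in C_{\mathrm c}^\infty(\{y>-h\})$.
Proposition \ref{flux}(ii) shows that $P(\vv_\parallel^\perp)=-\alpha P\udl\qq$, and therefore
$\vv_\parallel^\perp=(P\vv_\parallel)^\perp+P(\vv_\parallel^\perp)=\nabla^\perp\Phi-\alpha P\udl\qq$.
\end{proof}

\section{The variational principle}\label{principle}

Suppose that $\eta\in\mathcal O\cap H^1(\R^2)$ and write $\vv=\vv(\eta,\Phi)$. If $\bA$ is a weak solution, then
\eqref{gauge} and $P(\bA^\perp_\parallel)=-P\udl\qq$ show that the first two terms in \eqref{L} add up to
$\frac12a_\eta(\vv,\vv)$. Formula \eqref{Lsurface} thus follows from \eqref{Hform}, and we compute the first variation
from \eqref{Lsurface}. The symbol $\delta$ denotes the derivative in a direction
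$(\dot\eta,\dot\Phi)\in C_{\mathrm c}^\infty(\R^2)^2$. In this section we assume that $\vv\in H^1(D_\eta)^3$;
Section \ref{analysis} verifies this, and the existence of $\bA$, under the hypotheses of the main theorems.

\begin{lemma}\label{variation}
The quadratic part of $\mathcal L$ satisfies
\[
\delta\,\tfrac12\int_{\R^2}\Phi H(\eta)\Phi
=\int_{\R^2}\Big(\dot\Phi\,H(\eta)\Phi+\big(\tfrac12|\udl\vv|^2-\udl v_2\,\udl\vv\cdot\bN\big)\dot\eta\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{flat} and \eqref{Hform},
\[
\tfrac12\int_{\R^2}\Phi H(\eta)\Phi
=\int_{D_0}E\Phi\cdot\hat\vv-\tfrac12\int_{D_0}M_\eta\hat\vv\cdot\hat\vv+\tfrac12\alpha\,b_0(\hat\vv,\hat\vv).
\]
The field $\hat\vv$ is a differentiable function of $(\eta,\Phi)$, and \eqref{flat} says that the right-hand side is
stationary with respect to $\hat\vv$. We may therefore hold $\hat\vv$ fixed. The first term then contributes
$\int\dot\Phi H(\eta)\Phi$ and the third contributes nothing.

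In the second term $M_\eta\hat\vv\cdot\hat\vv=\rho_y|\tilde\vv|^2$. Let $\xi=(y+h)\dot\eta/(h+\eta)$, which is the
function on $D_\eta$ with $\tilde\xi=\delta\rho$. From \eqref{piola} and the chain rule one finds that, at fixed $\hat\vv$,
\[
\delta\rho_y=\rho_y\,(\xi_y\circ\Sigma),\qquad
\delta\tilde\vv_\hor=-(\xi_y\vv_\hor)\circ\Sigma,\qquad
\delta\tilde v_2=(\vv_\hor\cdot\nabla\xi)\circ\Sigma .
\]
It follows that
\[
\tfrac12\int_{D_0}(\delta M_\eta)\hat\vv\cdot\hat\vv
=\int_{D_\eta}\Big(\big(\tfrac12|\vv|^2-|\vv_\hor|^2\big)\xi_y+v_2\vv_\hor\cdot\nabla\xi\Big)
=\int_{D_\eta}\big(v_2\vv-\tfrac12|\vv|^2\jj\big)\cdot\grad\xi .
\]
The vertical momentum flux $v_2\vv-\frac12|\vv|^2\jj$ lies in $W^{1,1}(D_\eta)^3$, and its divergence is
$v_2\div\vv+(\curl\vv\wedge\vv)\cdot\jj=0$. Since $\xi=0$ at the bed and $\udl\xi=\dot\eta$, the last integral equals
$\int_{\R^2}(\udl v_2\,\udl\vv\cdot\bN-\frac12|\udl\vv|^2)\dot\eta$.
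\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
Denote the left-hand sides of \eqref{EL1}, \eqref{EL2} by $\mathcal E_1$, $\mathcal E_2$. By Lemma \ref{traces},
$K(\eta)\Phi=\udl\vv_\hor+\udl v_2\nabla\eta$ and $H(\eta)\Phi=\udl v_2-\udl\vv_\hor\cdot\nabla\eta$. Thus
$H(\eta)\Phi+K(\eta)\Phi\cdot\nabla\eta=(1+|\nabla\eta|^2)\udl v_2$, and substitution gives
$\mathcal E_1=(\udl\vv+\udl\uu^\star)\cdot\bN$ and
\begin{align}
\mathcal E_2&=\tfrac12|\udl\vv|^2-\udl v_2\,\udl\vv\cdot\bN+K(\eta)\Phi\cdot\udl\uu^\star_\hor+g\eta-\sigma\kappa(\eta)
\label{E2}\\
&=\tfrac12|\udl\vv|^2+\udl\vv\cdot\udl\uu^\star+g\eta-\sigma\kappa(\eta)-\udl v_2\,\mathcal E_1.\nonumber
\end{align}
Hence \eqref{EL1}, \eqref{EL2} are equivalent to \eqref{kinematic}, \eqref{dynamic}.

It remains to vary $\mathcal L^\star$. The flux
$\qq^\star=\int_0^\eta\uu^\star_\hor\,\mathrm dy=-\bA_\parallel^{\star\perp}$ satisfies
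\[
\delta\qq^\star=\udl\uu^\star_\hor\dot\eta,\qquad -\nabla\cdot\qq^\star=\udl\uu^\star\cdot\bN,\qquad
\alpha\,\udl\uu^\star_\hor\cdot\qq^{\star\perp}=\udl\uu^\star_\hor\cdot(\udl\uu^\star_\hor-\cc)=|\cc|^2(1-\cos\alpha\eta).
\]
The first term of $\Gamma(\eta)$ is $\frac12\alpha P\qq^\star\cdot\qq^{\star\perp}$, so by Proposition \ref{identities}(i)
\begin{align*}
\delta\int_{\R^2}\Gamma(\eta)
&=\int_{\R^2}\Big(\tfrac12\alpha\,\udl\uu^\star_\hor\cdot\big(\qq^{\star\perp}-2(P\qq^\star)^\perp\big)
+\tfrac12|\cc|^2(\cos\alpha\eta-1)\Big)\dot\eta
=-\alpha\int_{\R^2}\udl\uu^\star_\hor\cdot(P\qq^\star)^\perp\dot\eta,\\
\delta\mathcal L^\star&=\int_{\R^2}\Big(\dot\Phi\,\udl\uu^\star\cdot\bN
+\big(\udl\uu^\star_\hor\cdot(\nabla\Phi-\alpha(P\qq^\star)^\perp)+g\eta-\sigma\kappa(\eta)\big)\dot\eta\Big).
\end{align*}
Since $\mathcal E_1=-\nabla\cdot(\udl\qq+\qq^\star)$, formula \eqref{HK} shows that
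$\nabla\Phi-\alpha(P\qq^\star)^\perp=K(\eta)\Phi+\alpha\nabla^\perp\Delta^{-1}\mathcal E_1$. Adding Lemma \ref{variation}
and using \eqref{E2}, one arrives at
\[
\delta\mathcal L=\int_{\R^2}\Big(\mathcal E_1\dot\Phi
+\big(\mathcal E_2+\alpha\,\udl\uu^\star_\hor\cdot\nabla^\perp\Delta^{-1}\mathcal E_1\big)\dot\eta\Big).
\]
This vanishes for all $\dot\eta$, $\dot\Phi$ if and only if $\mathcal E_1=\mathcal E_2=0$.
\end{proof}

\begin{remark}\label{spurious}
In the arXiv version of \cite{GH}, equation \eqref{EL2} has a further term, which in the present notation is
$-\alpha\,\udl v_2\,\udl\vv\cdot\bN$. The Euler--Lagrange equations derived in \cite[\S2]{GH} agree with the above
formula for $\delta\mathcal L$ and do not produce this term, which also has the wrong physical dimension. It is absent
from the restatement in \cite{GW}.
\end{remark}

\section{Functional-analytic aspects}\label{analysis}

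It remains to establish the regularity of $\vv(\eta,\Phi)$ and to solve \eqref{divcurl}. Note first that
\eqref{divcurl} has at most one admissible solution. By Proposition \ref{flux}(iii), the difference of two solutions is
$\grad\theta$ with $\theta=0$ at the bed. It is solenoidal and tangent to the surface, so $\int_{D_\eta}|\grad\theta|^2=0$.

\subsection{Estimates in the flat strip}

Proposition \ref{identities}(ii) gives $\partial_y\bF_\hor=\nabla F_2+(\curl\bF)_\hor^\perp$, and
$\partial_yF_2=\div\bF-\nabla\cdot\bF_\hor$. Hence
\begin{equation}\label{trade}
\|\bF\|_{m+1}\lesssim\|\bF\|_m+\|\bF_x\|_m+\|\bF_z\|_m+\|\curl\bF\|_m+\|\div\bF\|_m,\qquad m=0,1,2,\dots,
\end{equation}
for every field $\bF$ on $D_0$ for which the right-hand side is finite.

Fix $\alpha^\star<\frac\pi{2h}$. For $|\alpha|\le\alpha^\star$ and $\bF\in L^2(D_0)^3$, let $R\bF\in V_0$ be defined by
\[
a_0(R\bF,\ww)=\int_{D_0}\bF\cdot\ww\quad\text{for all }\ww\in V_0.
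\]
When $\alpha=0$, the operator $R$ is the orthogonal projection $\Pi$ onto $V_0$.

\begin{proposition}\label{R}
For each $r\ge0$ the operator $R$ is bounded on $H^r(D_0)^3$, uniformly over $|\alpha|\le\alpha^\star$.
\end{proposition}

\begin{proof}
The case $r=0$ follows from Lemma \ref{helicity}. Taking $\ww=\curl\bB$ with $\bB\in C_{\mathrm c}^\infty(D_0)^3$ and
using \eqref{gauge}, one finds that
\[
\curl R\bF=\alpha R\bF+\curl\bF,\qquad \div R\bF=0.
\]
Moreover $R$ commutes with horizontal translations, so $(R\bF)_x=R\bF_x$ and $(R\bF)_z=R\bF_z$ for $\bF\in H^1(D_0)^3$.
By \eqref{trade}, boundedness on $H^m$ therefore implies boundedness on $H^{m+1}$. Interpolation gives the remaining
values of $r$.
\end{proof}

Let $X^{r+1}$ be the space of admissible fields in $H^{r+1}(D_0)^3$, and let
\[
Y^r=\big(V_0\cap H^r(D_0)^3\big)\times H^r(D_0)\times H^{r+1/2}(\R^2).
\]

\begin{proposition}\label{C}
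For each $r\ge0$ the formula $C_0\bA=(\curl\bA,\div\bA,\udl A_2)$ defines an isomorphism $X^{r+1}\to Y^r$.
\end{proposition}

\begin{proof}
Injectivity was shown above. In solving $C_0\bA=(\ww,f,\gamma)$ we may assume that $\gamma=0$, after subtracting
$(\e^{y|D|}\gamma)\jj\in X^{r+1}$ from $\bA$.

Suppose first that $r=0$. Extend $\ww$ and $f$ to $\R^3$ by reflection, making $\ww_\hor$ even about $y=-h$ and odd about
$y=0$, and giving $w_2$ and $f$ the opposite parities. The extension of $\ww$ is solenoidal, because its normal component
vanishes at $y=-h$ and is even about $y=0$. The extended data change sign under $y\mapsto y+2h$, so their vertical
frequencies are odd multiples of $\frac\pi{2h}$. The three-dimensional Laplacian is thus invertible on such functions, and
\[
\bA=(-\Delta)^{-1}(\curl\ww-\grad f)
\]
satisfies $\|\bA\|_1\lesssim\|\ww\|_0+\|f\|_0$, $\curl\bA=\ww$ and $\div\bA=f$. The boundary conditions hold because
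$\bA_\hor$ is odd about $y=-h$ and $A_2$ is odd about $y=0$.

The map $(\bF,f)\mapsto C_0^{-1}(\Pi\bF,f,0)$ commutes with horizontal translations, and $\Pi$ is bounded on $H^m$ by
Proposition \ref{R}. Induction using \eqref{trade} shows that this map is bounded $H^m\times H^m\to H^{m+1}$ for
$m=0,1,2,\dots$, and interpolation completes the proof.
\end{proof}

\subsection{Well-posedness of the defining boundary-value problem}

We use the following standard fact about the scalar Laplacian (see Grisvard \cite[ch.~2]{Gr} and Lannes \cite[ch.~2]{La}).
If $k\in\{0,1\}$, $\eta\in W^{k+2,\infty}(\R^2)$ and $\inf\eta>-h$, then the problem
\begin{equation}\label{scalar}
\Delta\phi=f\ \text{ in }D_\eta,\qquad \grad\phi\cdot\bN=\gamma\ \text{ at }y=\eta,\qquad \phi=0\ \text{ at }y=-h
\end{equation}
has a solution $\phi\in H^{k+2}(D_\eta)$ for each $f\in H^k(D_\eta)$ and $\gamma\in H^{k+1/2}(\R^2)$.

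\begin{proof}[Proof of Theorem \ref{main1}(i)]
Let $\vv=\vv(\eta,\Phi)$. By Propositions \ref{C} and \ref{flux}(iii), $\hat\vv$ is the curl of an admissible field
$\tilde\qq^\perp+\grad\tilde\theta$ on $D_0$. This field equals $(\mathrm D\Sigma)^{\mathrm T}\tilde\bB$, where
$\bB=\qq^\perp+\grad\theta$. Since $\mathrm D\Sigma$ is Lipschitz continuous and $\nabla\rho=\mathbf0$ at the bed,
$\bB$ is admissible, and $\curl\bB=\vv$. Solving \eqref{scalar} with $f=\div\bB$ and $\gamma=\udl\bB\cdot\bN$, we obtain
the unique admissible solution $\bA=\bB-\grad\phi$ of \eqref{divcurl}.

Now suppose that $\Phi\in\dot H^{3/2}(\R^2)$. A horizontal translation of length $t$ moves $(\eta,\Phi)$ by $O(t)$ in
$W^{1,\infty}(\R^2)\times\dot H^{1/2}(\R^2)$. The map $(\eta,\Phi)\mapsto\hat\vv$ commutes with translations and is locally
Lipschitz continuous by Lemma \ref{velocity}. Hence $\hat\vv_x$, $\hat\vv_z$, and with them $\tilde\vv_x$, $\tilde\vv_z$, lie in
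$L^2(D_0)^3$. In terms of the Lipschitz field $\mm=(-\rho_x,1,-\rho_z)\circ\Sigma^{-1}$, this means that $\vv_x-m_1\vv_y$ and
$\vv_z-m_3\vv_y$ are square integrable. The equations $\div\vv=0$ and $\curl\vv=\alpha\vv$ then show that the same is true of
$\mm\cdot\vv_y$ and $\mm\wedge\vv_y$, and hence of $\vv_y$. Thus $\vv\in H^1(D_\eta)^3$. The remaining assertions follow from
Lemma \ref{traces}, since $\vv_\parallel\in H^{1/2}(\R^2)^2$ for every $\vv\in H^1(D_\eta)^3$.
\end{proof}

\begin{remark}
The weak formulation in \cite{GH} has the bilinear form $a_\eta(\curl\bA,\curl\bB)+\int\div\bA\div\bB$, posed on the
admissible fields satisfying \eqref{A4}. This form is positive definite, so the field just constructed is also the unique
weak solution in that sense.
\end{remark}

\begin{remark}
If $\eta\in\mathcal O\cap W^{3,\infty}(\R^2)$ and $\Phi\in\dot H^{3/2}(\R^2)$, the same construction with $r=k=1$ gives
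$\bA\in H^2(D_\eta)^3$. The auxiliary Lemma 4.2 of \cite{GH} asserts this for $\eta\in W^{2,\infty}(\R^2)$. That statement
is not needed here, and it fails in general. Take $\alpha=0$ and $\eta=\varepsilon\sum_{n\ge1}n^{-2}4^{-n}\cos2^nx$, which is
not of class $H^{5/2}$ on any interval. Let $\vv\in H^1(D_\eta)^3$ be the potential flow with
$\udl\vv\cdot\bN=\partial_z\e^{-x^2-z^2}$. If $\bA$ were in $H^2$, then $\udl\bA$ would lie in the algebra $H^{3/2}(\R^2)$,
and $\udl A_2=\eta_x\udl A_1$ would force $\udl A_1=\udl A_2=0$. But then $\partial_z\e^{-x^2-z^2}=-\partial_x\udl A_3$, which
is impossible for $\udl A_3\in L^2(\R^2)$.
\end{remark}

\subsection{Analyticity of the operator $H(\eta)$}

Recall that $\|f_1f_2\|_r\lesssim\|f_1\|_t\|f_2\|_r$ on $\R^2$ when $t>1$ and $0\le r\le t$ (H\"ormander
\cite[Theorem 8.3.1]{Ho}), and that
\[
H^r(D_0)=L^2(-h,0;H^r(\R^2))\cap H^r(-h,0;L^2(\R^2)).
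\]
For $s\ge2$, functions in $H^{s-1/2}(\R^2)\subset L^\infty(\R^2)$ therefore act as bounded multipliers on $H^{s-1}(D_0)$.
Expanding $(h+\eta)^{-1}$ in a geometric series, one sees that multiplication by any polynomial in $y$, $\eta$, $\nabla\eta$
and $(h+\eta)^{-1}$ is a bounded operator on $H^{s-1}(D_0)$ which depends analytically upon small $\eta\in H^{s+1/2}(\R^2)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Since $H^{s+1/2}(\R^2)\subset W^{1,\infty}(\R^2)$, we can choose $U$ so that $U\subset\mathcal O$ for all
$|\alpha|\le\alpha^\star$. Equation \eqref{flat} is equivalent to $\hat\vv=R\big(E\Phi-(M_\eta-I)\hat\vv\big)$. By
Proposition \ref{R} we can shrink $U$, independently of $\alpha$, so that $R(M_\eta-I)$ has norm at most $\frac12$ on
$H^{s-1}(D_0)^3$. The unique solution of \eqref{flat} is then
\[
\hat\vv=\big(I+R(M_\eta-I)\big)^{-1}RE\Phi .
\]
By \eqref{extension}, this formula defines a bounded operator $\dot H^{s-1/2}(\R^2)\to V_0\cap H^{s-1}(D_0)^3$ which depends
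analytically upon $\eta\in U$. In particular $\vv\in H^1(D_\eta)^3$, so Lemma \ref{traces} and Section \ref{principle} apply.
Since $H(\eta)\Phi=\udl\vv\cdot\bN=\hat v_2|_{y=0}$, the assertion about $H(\eta)$ follows from the trace theorem.

To recover $\bA$, define $C_\eta:X^s\to Y^{s-1}$ by
\[
C_\eta\tilde\bA=\Big(J_\eta\big((\curl\bA)\circ\Sigma\big),\ (\div\bA)\circ\Sigma,\
\udl A_2-\udl\bA_\hor\cdot\nabla\eta\Big).
\]
The first component lies in $V_0$ because it is the Piola transform of $\curl\bA\in V_\eta$. Under the flattening,
$\partial_y$ becomes $\rho_y^{-1}\partial_y$ and $\nabla$ becomes $\nabla-\rho_y^{-1}\nabla\rho\,\partial_y$. The first two
components are thus first-order operators with coefficients of the kind considered above, and the third involves only
products in the algebra $H^{s-1/2}(\R^2)$. Hence $C_\eta$ depends analytically upon $\eta$. By Proposition \ref{C} it is
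invertible for $\eta\in U$, after $U$ is shrunk once more, and
\[
\tilde\bA=C_\eta^{-1}(\hat\vv,0,0)
\]
has the required dependence upon $\eta$ and $\Phi$. The field $\bA$ solves \eqref{divcurl}, so it solves
\eqref{A1}--\eqref{A5} by Lemma \ref{traces}(i). Any other solution with $\tilde\bA\in H^s(D_0)^3$ is a weak solution by
Proposition \ref{identities}(iii), and therefore coincides with it.
\end{proof}

\begin{remark}
Theorem 4.1 of \cite{GH} is phrased for the problem in which \eqref{A1}, \eqref{A2} are replaced by
$-\Delta\bA=\alpha\curl\bA$ in $D_\eta$ and $\partial_yA_2=0$ at the bed. It has the same solutions. Equations
\eqref{A1}--\eqref{A3} clearly imply the new ones. Conversely, given a solution of the new problem, put $\vv=\curl\bA$ and
$f=\div\bA$, so that $\grad f=\curl\vv-\alpha\vv$ and $f=0$ at the bed. For $\theta\in C^\infty_{\mathrm c}(\{y>-h\})$,
Propositions \ref{identities}(iii) and \ref{flux} together with \eqref{A5} give
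\[
\int_{D_\eta}\grad f\cdot\grad\theta=-\int_{\R^2}(\vv_\parallel^\perp+\alpha\udl\qq)\cdot\nabla\udl\theta=0,
\]
and $f=0$ follows by density.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BH} M.~A. Berger and G. Hornig, A generalized poloidal-toroidal decomposition and an absolute measure of helicity,
\emph{J. Phys. A} \textbf{51} (2018), 495501.
\bibitem{CS} W. Craig and C. Sulem, Numerical simulation of gravity waves, \emph{J. Comput. Phys.} \textbf{108} (1993), 73--83.
\bibitem{D} C.~R. DeVore, Magnetic helicity generation by solar differential rotation, \emph{Astrophys. J.} \textbf{539}
(2000), 944--953.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{GH} M.~D. Groves and J. Horn, A variational formulation for steady surface water waves on a Beltrami flow,
\emph{Proc. R. Soc. A} \textbf{476} (2020), no.~2234; arXiv:1908.09386.
\bibitem{GNPW} M.~D. Groves, D. Nilsson, S. Pasquali and E. Wahl\'en, Analytical study of a generalised Dirichlet--Neumann
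operator and application to three-dimensional water waves on Beltrami flows, \emph{J. Differential Equations} \textbf{413}
(2024), 129--189.
\bibitem{GW} M.~D. Groves and E. Wahl\'en, Fully localised three-dimensional solitary water waves on Beltrami flows with strong
surface tension, arXiv:2511.16843.
\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
\bibitem{La} D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, American Mathematical Society, 2013.
\bibitem{LSW} E. Lokharu, D.~S. Seth and E. Wahl\'en, An existence theory for small-amplitude doubly periodic water waves with
vorticity, \emph{Arch. Ration. Mech. Anal.} \textbf{237} (2020), 607--637.
\bibitem{LW} E. Lokharu and E. Wahl\'en, A variational principle for three-dimensional water waves over Beltrami flows,
\emph{Nonlinear Anal.} \textbf{184} (2019), 193--209.
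\bibitem{PY} C. Prior and A.~R. Yeates, On the helicity of open magnetic fields, \emph{Astrophys. J.} \textbf{787} (2014), 100.
\bibitem{RR} R. Robin and R. Roussel, Shape optimization of harmonic helicity in toroidal domains, arXiv:2401.14824.
\bibitem{W} L. Woltjer, A theorem on force-free magnetic fields, \emph{Proc. Natl. Acad. Sci. USA} \textbf{44} (1958), 489--491.
\bibitem{Z} V.~E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid,
\emph{J. Appl. Mech. Tech. Phys.} \textbf{9} (1968), 190--194.
\end{thebibliography}

\end{document}
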